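\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mad}{Mad}
\DeclareMathOperator{\bigO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\di}[1]{\diam(\mathcal{I}(#1))}
\newcommand{\td}{\widetilde{\delta}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}

\title{Inversion diameter and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

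\begin{document}
\maketitle

\begin{abstract}
To invert a set of vertices in an oriented graph is to reverse every arc inside that set.
The inversion diameter $\di{G}$ of a graph $G$ is the largest number of inversions needed to pass from one orientation of $G$ to another.
We prove that $\di{G}\leq 2D+\bigO(\log D)$, where $D$ is the largest minimum degree of a graph that appears in $G$ with every edge subdivided at most once. The constant $2$ is optimal.
Thus, in every class closed under topological minors, the maximum inversion diameter is within an absolute constant factor of the maximum degeneracy.
For $K_t$-minor-free graphs it is $\Theta(t\sqrt{\log t})$.
We also show that the inversion diameter is at most linear in the oriented chromatic number, that its least value over graphs of minimum degree $k$ is $k/2+\bigO(\log k)$, and that deciding whether it is at most $k$ is $\Pi_2^{\mathrm P}$-complete for every $k\geq 2$.
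These results answer three problems of Havet, H\"orsch and Rambaud (one of them up to a logarithmic additive term) and a question of Arana et al.

\medskip
\noindent{\bf Keywords:} inversion diameter; orientation; graph minor; oriented chromatic number.
\end{abstract}

\section{Introduction}

Let $\vec G$ be an oriented graph and let $X\subseteq V(\vec G)$. The {\bf inversion} of $X$ reverses the arcs of the subdigraph induced by $X$ and leaves the other arcs unchanged.
This operation goes back to Belkhechine et al.~\cite{BBBP}, who counted the inversions needed to make a tournament acyclic.
Havet, H\"orsch and Rambaud~\cite{HHR} considered it as a reconfiguration rule. They defined the {\bf inversion graph} $\mathcal I(G)$ of a labelled graph $G$, which has the orientations of $G$ as vertices and has an edge between two orientations that differ by one inversion. Its diameter $\di{G}$ is the {\bf inversion diameter} of $G$.

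The main theorem of~\cite{HHR} is qualitative: a class of graphs has bounded inversion diameter exactly when it has bounded acyclic chromatic number $\chi_a$, or equivalently bounded oriented chromatic number $\chi_o$.
Much of the later work seeks the actual size of the parameter.
Wang et al.~\cite{WWYL} showed that the upper bound $2t$ of~\cite{HHR} for graphs of treewidth $t$ is attained.
Arana et al.~\cite{ABBCPR} gave a bound linear in $\chi_a$, which Wang and Yang~\cite{WY} sharpened to $2\chi_a-2$.
Bo et al.~\cite{BLLY} proved that $\di{G}\leq 2\sqrt{|E(G)|}$.

In the other direction, a counting argument~\cite{HHR} gives
\begin{equation}\label{eq:lower}
    \di{G}\geq \Mad(G)/2,
\end{equation}
where $\Mad$ denotes the maximum average degree. The subject of this paper is how close this lower bound is to the truth.
No converse holds in general, since complete graphs with every edge subdivided once are sparse and have unbounded inversion diameter~\cite{HHR}.
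Our main result says that, once such subdivisions are taken into account, density bounds the inversion diameter linearly.

A graph $H$ is a {\bf shallow topological minor} of $G$ if some subgraph of $G$ is obtained from $H$ by subdividing each edge at most once.
We write $\td(G)$ for the largest minimum degree of a shallow topological minor of $G$.

\begin{theorem}\label{thm:main}
    Let $G$ be a graph and let $D=\td(G)$. Then $\di{G}\leq 2D+4\log(D+1)+3$.
\end{theorem}

Graphs of treewidth $t$ satisfy $\td\leq t$, so the examples of~\cite{WWYL} show that the constant $2$ cannot be lowered.
Together with~\eqref{eq:lower}, Theorem~\ref{thm:main} determines the maximum inversion diameter of every class closed under topological minors, up to an absolute constant factor (Corollary~\ref{cor:closed}).
For $K_t$-minor-free graphs, the known bounds~\cite{HHR,WY} are quadratic in $t$, and Havet, H\"orsch and Rambaud asked whether $\bigO(t\sqrt{\log t})$ holds. It does, and this is the right order.

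\begin{theorem}\label{thm:minor}
    The maximum inversion diameter of a $K_t$-minor-free graph is $\Theta(t\sqrt{\log t})$.
\end{theorem}

The same method applies to the oriented chromatic number. It was shown in~\cite{HHR} that $\di{G}\leq\chi_o(G)^2-1$, and Arana et al.~\cite{ABBCPR} asked for a linear bound.

\begin{theorem}\label{thm:oriented}
    Let $G$ be a graph with $\chi_o(G)=k\geq 2$. Then $\di{G}\leq\sqrt2\,k+\bigO(k/\log k)$.
\end{theorem}

Since $\chi_o(K_k)=k$ and $\di{K_k}=k-1$~\cite{HHR}, this is best possible up to the factor $\sqrt 2$.

Next we show that the constant $1/2$ in~\eqref{eq:lower} is exact, even when every vertex has large degree.
As in~\cite{HHR}, for a graph parameter $\gamma$, let $m(\gamma\geq k)$ denote the least inversion diameter of a graph $G$ with $\gamma(G)\geq k$.
Havet, H\"orsch and Rambaud asked for its value when $\gamma$ is the minimum degree $\delta$, the degeneracy $\delta^*$, or $\Mad$, and they placed it between $k/2$ and $k$.

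\begin{theorem}\label{thm:mindeg}
    For every sufficiently large $k$,
    \[
        \frac k2\leq m(\Mad\geq k)\leq m(\delta^*\geq k)\leq m(\delta\geq k)\leq \frac k2+6\log k+14 .
    \]
\end{theorem}

Finally, deciding whether $\di{G}\leq k$ is NP-hard for every $k\geq2$~\cite{HHR}, and it was asked there whether the case $k=2$ is $\Pi_2^{\mathrm P}$-hard. We show that the problem is $\Pi_2^{\mathrm P}$-complete for every $k\geq 2$ (Theorem~\ref{thm:complexity}).
We do not settle the conjecture of~\cite{HHR} that $\di{G}\leq\Delta(G)$.

\paragraph*{Structure of the paper}
Section~\ref{sec:tools} reduces upper bounds on the inversion diameter to a labelling problem that does not involve orientations.
Section~\ref{sec:minors} solves this problem in terms of $\td$ and proves Theorems~\ref{thm:main} and~\ref{thm:minor}.
Section~\ref{sec:oriented} solves it in terms of $\chi_o$ and proves Theorem~\ref{thm:oriented}.
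The graphs for Theorem~\ref{thm:mindeg} are built in Section~\ref{sec:mindeg}.
Section~\ref{sec:complexity} deals with complexity, and Section~\ref{sec:conclusion} lists open problems.

\paragraph*{Notation}
Graphs are finite and simple, $[n]=\{1,\dots,n\}$, and $\log$ is the binary logarithm.
The subgraph of $G$ induced by $X$ is $G\langle X\rangle$.
Given an ordering $<$ of $V(G)$, we let $N_<(v)$ be the set of neighbours of $v$ that precede $v$.
A graph is {\bf $d$-degenerate} if it has an ordering with $|N_<(v)|\leq d$ for all $v$, and $\delta^*(G)$ is the least such $d$.
An {\bf oriented $k$-colouring} of an oriented graph is a homomorphism to a tournament on $[k]$, and $\chi_o(G)$ is the least $k$ such that every orientation of $G$ has one.

All linear algebra is over $\F$, and $\mathbf x\cdot\mathbf y$ is the standard scalar product.
A bilinear form $\omega$ is {\bf alternating} if $\omega(\vx,\vx)=0$ for all $\vx$. Over $\F$, such a form is symmetric.
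A {\bf symplectic space} is a finite-dimensional space with a nondegenerate alternating form.
The {\bf nullity} of a square matrix is the dimension of its kernel.

\section{Some tools}\label{sec:tools}

In this section, we recall the algebraic description of the inversion diameter and derive the lemma behind our first upper bounds.

Let $\pi\colon E(G)\to\F$. A {\bf realisation} of $\pi$ of dimension $d$ is a family $(\vx_v)_{v\in V(G)}$ of vectors in $\F^d$ such that $\vx_u\cdot\vx_v=\pi(uv)$ for every edge $uv$.
Here $\pi$ marks the edges to be reversed, and the $i$th coordinate marks the $i$th inverted set.

\begin{observation}[{\cite[Observation~2.2]{HHR}}]\label{obs:vectors}
    We have $\di{G}\leq d$ if and only if every $\pi\colon E(G)\to\F$ has a realisation of dimension $d$.
\end{observation}

It is more convenient to work in symplectic spaces, and this costs only one dimension.

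\begin{lemma}\label{lem:symplectic}
    Let $(\mathbb V,\omega)$ be a symplectic space of dimension $2s$ and let $\pi\colon E(G)\to\F$.
    If there are vectors $\vx_v\in\mathbb V$ with $\omega(\vx_u,\vx_v)=\pi(uv)$ for every edge $uv$, then $\pi$ has a realisation of dimension $2s+1$.
\end{lemma}

\begin{proof}
    The vectors of even weight in $\F^{2s+1}$ form a subspace of dimension $2s$ on which the scalar product is alternating.
    Its orthogonal complement is spanned by the all-one vector, which has odd weight. Hence this subspace is symplectic.
    Any two symplectic spaces of the same dimension are isometric, and the result follows.
\end{proof}

The greedy argument of~\cite{HHR} chooses each vector so as to satisfy its equations and to keep certain families linearly independent, both at once.
In the next lemma, these two tasks are given to separate halves of the vector. The half responsible for independence can then be chosen in advance and in any order.
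A similar splitting, with one pair of coordinates for each class of an acyclic colouring, is used by Wang and Yang~\cite{WY}.

\begin{lemma}\label{lem:labelling}
    Let $<$ be an ordering of $V(G)$ and let $C$ be an initial segment of it, possibly empty.
    Suppose that $(\va_v)_{v\in V(G)}$ are vectors in $\F^s$ such that the family $(\va_u)_{u\in N_<(v)}$ is linearly independent for every $v\notin C$. Then
    \[
        \di{G}\leq\di{G\langle C\rangle}+2s+1,
    \]
    where the first term is $0$ if $C=\emptyset$.
\end{lemma}

\begin{proof}
    Let $\pi\colon E(G)\to\F$. Write $\pi=\pi_1+\pi_2$, where $\pi_1$ agrees with $\pi$ on the edges of $G\langle C\rangle$ and is zero elsewhere.
    Giving the zero vector to the vertices outside $C$, we see that $\pi_1$ has a realisation of dimension $\di{G\langle C\rangle}$.

    To realise $\pi_2$, we define vectors $\vb_v\in\F^s$ along the ordering $<$. If $v\in C$, let $\vb_v=\mathbf 0$.
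    If $v\notin C$, let $\vb_v$ be a solution of
    \[
        \va_u\cdot\vb_v=\pi_2(uv)+\va_v\cdot\vb_u\qquad\text{for all }u\in N_<(v).
    \]
    A solution exists because the vectors $\va_u$ in this system are linearly independent.
    Now $\va_u\cdot\vb_v+\va_v\cdot\vb_u=\pi_2(uv)$ for every edge $uv$: both sides vanish if $u,v\in C$, and otherwise the later endvertex is outside $C$.
    The form $\omega((\va,\vb),(\va',\vb'))=\va\cdot\vb'+\va'\cdot\vb$ makes $\F^s\times\F^s$ a symplectic space. By Lemma~\ref{lem:symplectic}, $\pi_2$ has a realisation of dimension $2s+1$.
    Concatenating the two realisations gives a realisation of $\pi$.
\end{proof}

\section{Bounds in terms of shallow topological minors}\label{sec:minors}

The aim of this section is to prove Theorem~\ref{thm:main} and to apply it to classes closed under topological minors.

\subsection{Proof of Theorem~\ref{thm:main}}

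Let $G$ be a graph and let $D=\td(G)$.
A subgraph of a shallow topological minor of $G$ is again a shallow topological minor of $G$. Hence all of them, including $G$ itself, are $D$-degenerate.
Fix an ordering $<$ of $V(G)$ with $|N_<(v)|\leq D$ for all $v$.
A {\bf face} is a nonempty subset of $N_<(v)$, for some vertex $v$.

We first show that every set of vertices contains few faces.
Replacing outside vertices by edges is a standard way to count neighbourhoods in sparse graphs; see for instance~\cite{Gaj}.

\begin{lemma}\label{lem:faces}
    Every set $U\subseteq V(G)$ contains at most $(D+2)2^D|U|$ faces.
\end{lemma}

\begin{proof}
    Start with the edgeless graph $H$ on $U$, and consider the vertices $v\notin U$ one after another.
    If $N_<(v)\cap U$ contains two vertices that are not yet adjacent in $H$, add an edge between one such pair and call $v$ {\bf marked}.
    Each edge of the final graph $H$ corresponds to a path of length $2$ in $G$ through its own marked vertex.
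    So $H$ is a shallow topological minor of $G$, and thus it is $D$-degenerate.
    In particular, there are at most $D|U|$ marked vertices.
    Moreover, $H$ has at most $2^D|U|$ nonempty cliques, because a clique consists of its last vertex in a degeneracy ordering and some of the earlier neighbours of that vertex.

    Every face contained in $U$ is a subset of $N_<(v)\cap U$ for some $v$.
    At most $(D+1)|U|$ vertices $v$ are marked or belong to $U$, and each of them gives at most $2^D$ faces.
    For any other vertex $v$, the set $N_<(v)\cap U$ is a clique of $H$, and so are its subsets.
    The total is at most $(D+1)2^D|U|+2^D|U|$.
\end{proof}

We can now choose the vectors required by Lemma~\ref{lem:labelling}. We do so along a second ordering, which is in general different from $<$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    A face has at most $D$ elements. By Lemma~\ref{lem:faces}, every nonempty set $U$ therefore has a vertex that lies in at most $D(D+2)2^D$ of the faces contained in $U$.
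    Removing such vertices one at a time and reversing the order of removal, we obtain an ordering $\prec$ of $V(G)$ in which every vertex is the last element of at most $D(D+2)2^D$ faces.

    Let $s=D+\lceil 2\log(D+1)\rceil$, so that $2^s\geq(D+1)^2\,2^D>D(D+2)2^D$.
    Following $\prec$, choose for each vertex $u$ a vector $\va_u\in\F^s$ that differs from $\sum_{w\in S\setminus\{u\}}\va_w$ for every face $S$ whose last element is $u$.
    Fewer than $2^s$ vectors are forbidden, so this is possible.
    In the end, the vectors of every face have a nonzero sum. This means that $(\va_u)_{u\in N_<(v)}$ is linearly independent for every $v$.
    Lemma~\ref{lem:labelling} with $C=\emptyset$ gives $\di{G}\leq 2s+1\leq 2D+4\log(D+1)+3$.
\end{proof}

\subsection{\texorpdfstring{$K_t$}{Kt}-minor-free graphs and other closed classes}

If a class is closed under topological minors, then $\td$ and $\delta^*$ have the same maximum over it. Hence Theorem~\ref{thm:main} and~\eqref{eq:lower} have the following consequence.

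\begin{corollary}\label{cor:closed}
    Let $\mathcal G$ be a class of graphs closed under topological minors, and suppose that $D=\max_{G\in\mathcal G}\delta^*(G)$ is finite. Then
    \[
        \frac D2\leq\max_{G\in\mathcal G}\di{G}\leq 2D+4\log(D+1)+3 .
    \]
\end{corollary}

For excluded clique minors, the extremal density is known. Its order of magnitude was found by Kostochka~\cite{Kos} and Thomason~\cite{Tho84}, and the constant by Thomason~\cite{Tho01}.

\begin{theorem}[\cite{Tho01}]\label{thm:thomason}
    The supremum of $|E(G)|/|V(G)|$ over all $K_t$-minor-free graphs $G$ is $(\alpha+o(1))\,t\sqrt{\ln t}$, where $\alpha=0.319\ldots$ is an explicit constant.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
    Let $c_t$ be the supremum in Theorem~\ref{thm:thomason}.
    By~\eqref{eq:lower}, the maximum inversion diameter of a $K_t$-minor-free graph is at least $c_t$.
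    Every $K_t$-minor-free graph has minimum degree at most $2c_t$, so Corollary~\ref{cor:closed} applies with $D\leq 2c_t$.
    The maximum inversion diameter thus lies between $(\alpha-o(1))\,t\sqrt{\ln t}$ and $(4\alpha+o(1))\,t\sqrt{\ln t}$.
\end{proof}

Corollary~\ref{cor:closed} treats other classes in the same way.
The maximum degeneracy is $\Theta(\sqrt g)$ for graphs of Euler genus $g$~\cite{Rin}, and $\Theta(t^2)$ for graphs with no subdivision of $K_t$~\cite{BT,KS}.
The maximum inversion diameters of these classes are therefore $\Theta(\sqrt g)$ and $\Theta(t^2)$.

\section{Bounds in terms of the oriented chromatic number}\label{sec:oriented}

In this section, we prove Theorem~\ref{thm:oriented}. We split the graph into a dense part, which has few edges, and a degenerate part, which is handled by the following lemma.
The idea of combining logarithmically many orientations comes from Kostochka, Sopena and Zhu~\cite{KSZ}.

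\begin{lemma}\label{lem:rainbow}
    Let $k,t\geq2$ be integers and let $G$ be a graph with $\chi_o(G)\leq k$.
    Let $<$ be an ordering of $V(G)$ with an initial segment $C$ such that $|N_<(v)|\leq t$ for every $v\notin C$. Then
    \[
        \di{G}\leq\di{G\langle C\rangle}+2t\lceil\log t\rceil\lceil\log k\rceil+1 .
    \]
\end{lemma}

\begin{proof}
    Let $\ell=\lceil\log t\rceil$. For each $v\notin C$, assign distinct binary words of length $\ell$ to the edges between $v$ and $N_<(v)$. No edge receives two words.
    For $i\in[\ell]$, direct such an edge towards $v$ if the $i$th letter of its word is $1$, and away from $v$ otherwise. Direct the edges of $G\langle C\rangle$ arbitrarily.
    Let $\phi_i$ be an oriented $k$-colouring of this orientation, and let $\phi=(\phi_1,\dots,\phi_\ell)$.

    If $v\notin C$, then any two vertices of $N_<(v)$ are the ends of a directed path of length $2$ in one of these orientations. Such vertices get distinct colours in an oriented colouring.
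    So $\phi$ is injective on $N_<(v)$, and it uses at most $q=k^\ell$ colours.

    Let $s=t\ell\lceil\log k\rceil$, so that $2^s\geq q^t$.
    Assign a vector of $\F^s$ to each colour in turn, avoiding all sums of at most $t-1$ earlier vectors.
    There are at most $q^{t-1}<2^s$ such sums, so this is possible, and any $t$ or fewer of the chosen vectors are linearly independent.
    Apply Lemma~\ref{lem:labelling}, where $\va_v$ is the vector of the colour $\phi(v)$.
\end{proof}

For the dense part, we use the following bound.

\begin{theorem}[\cite{BLLY}]\label{thm:edges}
    Every graph $H$ satisfies $\di{H}\leq2\sqrt{|E(H)|}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
    Let $t=\max\{2,\lfloor k/\log^3k\rfloor\}$. Since $\di{G}\leq k^2-1$~\cite{HHR}, we may assume that $k$ is large.
    Delete vertices of degree at most $t$ for as long as possible, and let $C$ be the set of remaining vertices.
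    Order $V(G)$ by listing first $C$, and then the deleted vertices from last to first. By Lemma~\ref{lem:rainbow},
    \[
        \di{G}\leq\di{G\langle C\rangle}+\bigO(k/\log k).
    \]
    Let $G\langle C\rangle$ have $n$ vertices and $m$ edges. Each of its vertices has degree greater than $t$, so $n\leq 2m/t$.
    Every orientation of $G\langle C\rangle$ extends to one of $G$, and so has an oriented $k$-colouring.
    It is therefore determined by a map $C\to[k]$ and a tournament on $[k]$.
    Hence $2^m\leq k^n\,2^{\binom k2}$, and
    \[
        m\leq\frac{k^2}{2}+\frac{2\log k}{t}\,m .
    \]
    Thus $m\leq k^2/2+\bigO(k\log^4k)$. By Theorem~\ref{thm:edges}, $\di{G\langle C\rangle}\leq\sqrt2\,k+\bigO(\log^4k)$.
\end{proof}

The oriented chromatic number can be exponential in the inversion diameter. However, together with the degeneracy, it determines the inversion diameter up to a polynomial.

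\begin{corollary}\label{cor:polynomial}
    Let $G$ be a graph with at least one edge, and let $\mu=\delta^*(G)+\log\chi_o(G)$. Then $\mu/5\leq\di{G}=\bigO(\mu^2\log\mu)$.
\end{corollary}

\begin{proof}
    The upper bound is Lemma~\ref{lem:rainbow} with $C=\emptyset$ and $t=\max\{2,\delta^*(G)\}$.
    Let $d=\di{G}$. Then $\delta^*(G)\leq2d$ by~\eqref{eq:lower}, and $\chi_o(G)\leq(2d+1)2^d\leq2^{3d}$ by~\cite{HHR}. So $\mu\leq5d$.
\end{proof}

\section{Graphs of large minimum degree}\label{sec:mindeg}

This section is devoted to Theorem~\ref{thm:mindeg}.
A procedure that fixes one vector at a time meets all the equations of its last vertex at once. It thus cannot be expected to work in dimension below the minimum degree.
We get around this by running two such procedures towards each other and gluing the results with an isometry.

We need two standard facts about a symplectic space $(\mathbb V,\omega)$; see for instance~\cite{Tay}.
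\begin{enumerate}[label=(S\arabic*)]
    \item\label{S1} Let $M$ be a symmetric $p\times p$ matrix with zero diagonal and nullity $\rho$. If $\dim\mathbb V\geq p+\rho$, then there are linearly independent vectors $\vx_1,\dots,\vx_p\in\mathbb V$ with $\omega(\vx_i,\vx_j)=M_{ij}$ for all $i,j$.
    \item\label{S2} (Witt's theorem.) Let $(\vx_i)_{i\in[p]}$ and $(\vx'_i)_{i\in[p]}$ be two linearly independent families in $\mathbb V$ with $\omega(\vx_i,\vx_j)=\omega(\vx'_i,\vx'_j)$ for all $i,j$. Then some isometry of $\mathbb V$ maps $\vx'_i$ to $\vx_i$ for every $i$.
\end{enumerate}

\subsection{The construction}

Let $p\geq16$ be an integer, and set
\[
    \tau=\lceil2\log p\rceil+2,\qquad r=\lfloor4\log p\rfloor+5,\qquad L=2p^2+p,\qquad n=2L-p.
\]
Note that $\tau<p$ and $n\leq 5p^2$.
A {\bf window} is a set of $p$ consecutive elements of $[n]$.
Split $\{p+1,\dots,L\}$ into $p$ consecutive intervals $P_1,\dots,P_p$ of size $2p$.
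The graph $G_p$ has vertex set $[n]$ and the following edges:
\begin{itemize}
    \item the {\bf band edges} $ij$, for all $i,j\in[n]$ with $\tau<|i-j|\leq p$;
    \item the {\bf long edges}, which join each $j\in[p]$ to the last $p$ elements of $P_j$;
    \item the images of the long edges under the reflection $i\mapsto n+1-i$.
\end{itemize}
The ends of a long edge differ by more than $p$, so these three types of edges are distinct.
Each of the first $p$ and the last $p$ vertices has degree at least $(p-\tau)+p$, and every other vertex is incident to $2(p-\tau)$ band edges. Hence
\begin{equation}\label{eq:degree}
    \delta(G_p)\geq2(p-\tau).
\end{equation}

\begin{proposition}\label{prop:Gp}
    $\di{G_p}\leq p+4\log p+10$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:Gp}}

Fix $\pi\colon E(G_p)\to\F$.
The pairs at distance at most $\tau$ were left out of $G_p$ so that we can choose their values. We use them to make every window almost nondegenerate.

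\begin{lemma}\label{lem:nullity}
    There is a symmetric $n\times n$ matrix $M$ with zero diagonal such that $M_{ij}=\pi(ij)$ for every band edge $ij$ and, for every window $W$, the principal submatrix $M_W$ has nullity at most $r$.
\end{lemma}

\begin{proof}
    Set $M_{ij}=\pi(ij)$ on the band edges, and $M_{ij}=0$ if $i=j$ or $|i-j|>p$.
    For the pairs with $1\leq|i-j|\leq\tau$, choose the values $M_{ij}=M_{ji}$ independently and uniformly at random.

    Fix a window $W$ and a nonzero vector $\vz\in\F^W$, and let $Z$ be the set of its nonzero coordinates.
    Split $Z$ into {\bf clusters} by cutting between consecutive elements that differ by more than $\tau$. Let $c$ be the number of clusters.
    The {\bf hull} of a cluster is the smallest interval of integers containing it. Let $\ell$ be the total size of the $c$ hulls.
    Let $N$ be the set of elements of $W$ at distance at most $\tau$ from $Z$.
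    It contains all the hulls, as well as the $\tau$ integers that follow each hull other than the last. Hence $|N|\geq\ell+(c-1)\tau$.

    The vector $M_W\vz$ is an affine function of the random entries, so it is uniformly distributed on a coset of some subspace $Y\subseteq\F^W$.
    Let $(\mathbf e_i)_{i\in W}$ be the standard basis.
    If $i\in N\setminus Z$ and $j\in Z$ are at distance at most $\tau$, then changing $M_{ij}$ adds $\mathbf e_i$ to $M_W\vz$.
    If $j$ and $j'$ are consecutive in a cluster, then changing $M_{jj'}$ adds $\mathbf e_j+\mathbf e_{j'}$.
    This gives $|N\setminus Z|+|Z|-c$ linearly independent vectors of $Y$. Therefore
    \[
        \Pr(M_W\vz=\mathbf 0)\leq2^{-|N|+c}\leq2^{-\ell-(c-1)\tau+c}.
    \]
    There are at most $p^{2c}$ choices for the $c$ hulls, and at most $2^\ell$ vectors $\vz$ with given hulls.
    Since $2^\tau\geq4p^2$, the expected number of nonzero vectors in the kernel of $M_W$ is at most
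    \[
        \sum_{c\geq1}p^{2c}\,2^{c-(c-1)\tau}=2p^2\sum_{c\geq1}\big(2p^2\,2^{-\tau}\big)^{c-1}\leq4p^2 .
    \]
    There are at most $5p^2$ windows. So for some outcome, each $M_W$ has at most $20p^4$ nonzero vectors in its kernel.
    Its nullity is then at most $\log(32p^4)$, and hence at most $r$.
\end{proof}

Fix such a matrix $M$. Let $s=\lceil(p+r+3)/2\rceil$, and let $(\mathbb V,\omega)$ be a symplectic space of dimension $2s$. We first deal with the left half of the graph.

\begin{lemma}\label{lem:half}
    There are vectors $\vx_1,\dots,\vx_L\in\mathbb V$ such that
    \begin{enumerate}[label=(\roman*)]
        \item\label{i} $\omega(\vx_i,\vx_h)=M_{ih}$ whenever $|i-h|\leq p$;
        \item\label{ii} $\omega(\vx_i,\vx_j)=\pi(ij)$ for every long edge $ij$;
        \item\label{iii} the family $(\vx_i)_{i\in W}$ is linearly independent for every window $W\subseteq[L]$.
    \end{enumerate}
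\end{lemma}

\begin{proof}
    Choose $\vx_1,\dots,\vx_p$ by~\ref{S1} applied to $M_{[p]}$.
    We choose the other vectors in increasing order, maintaining \ref{i}--\ref{iii} and the additional property
    \begin{equation}\label{eq:avoid}
        \vx_i\notin\operatorname{span}(\vx_j,\vx_{i-p},\dots,\vx_{i-1})\qquad\text{for all }j\in[p]\text{ and }i\in P_j .
    \end{equation}

    Let $i\in P_j$, and suppose that $\vx_1,\dots,\vx_{i-1}$ have been chosen.
    Let $U=\operatorname{span}(\vx_{i-p},\dots,\vx_{i-1})$ and $U^+=U+\operatorname{span}(\vx_j)$.
    Condition~\ref{i} prescribes $\omega(\vx_i,\vx_h)$ for $i-p\leq h<i$. These $p$ equations are independent by~\ref{iii}.
    If $i$ is one of the last $p$ elements of $P_j$, then~\ref{ii} also prescribes $\omega(\vx_i,\vx_j)$.
    In that case, $i-p,\dots,i-1$ all belong to $P_j$. By~\eqref{eq:avoid}, no vector in the list $\vx_j,\vx_{i-p},\dots,\vx_{i-1}$ is spanned by its predecessors, since also $\vx_j\neq\mathbf 0$. So all $p+1$ equations are independent.
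    In both cases, the system has at least $2^{2s-p-1}\geq2^{r+2}$ solutions.

    Two solutions that lie in $U^+$ differ by an element of $U^+\cap U^\perp$, where $U^\perp$ is the orthogonal of $U$ for $\omega$.
    By~\ref{i} and~\ref{iii}, $\dim(U\cap U^\perp)$ is the nullity of $M_W$ for $W=\{i-p,\dots,i-1\}$, and so is at most $r$.
    Hence $\dim(U^+\cap U^\perp)\leq r+1$, and at most $2^{r+1}$ solutions lie in $U^+$.
    Let $\vx_i$ be a solution outside $U^+$. Then~\eqref{eq:avoid} holds for $i$, and~\ref{iii} holds for the window ending at $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Gp}]
    Let $R=\{L-p+1,\dots,n\}$ be the reflection of $[L]$. Then $W=[L]\cap R$ is a window, and every edge of $G_p$ lies within $[L]$ or within $R$.
    Lemma~\ref{lem:half} gives vectors $(\vx_i)_{i\in[L]}$, and its mirror image gives vectors $(\vx'_i)_{i\in R}$, both for the same matrix $M$.
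    On $W$, both families are linearly independent and have Gram matrix $M_W$.
    By~\ref{S2}, after applying an isometry to the second family, we may assume that $\vx'_i=\vx_i$ for all $i\in W$.
    The two families then merge into one that satisfies $\omega(\vx_i,\vx_j)=\pi(ij)$ for every edge $ij$ of $G_p$.
    By Lemma~\ref{lem:symplectic}, $\pi$ has a realisation of dimension $2s+1\leq p+r+5\leq p+4\log p+10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mindeg}]
    The first three inequalities follow from~\eqref{eq:lower} and from $\delta\leq\delta^*\leq\Mad$.
    For the last one, let $p=\lceil k/2+2\log k\rceil+3$. For large $k$, we have $16\leq p\leq k$, and so $\tau\leq2\log k+3$.
    By~\eqref{eq:degree}, $\delta(G_p)\geq k$. By Proposition~\ref{prop:Gp}, $\di{G_p}\leq k/2+6\log k+14$.
\end{proof}

\section{Complexity}\label{sec:complexity}

In this section, we determine the complexity of the following problem.

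\medskip
{\sc $k$-Inversion-Diameter}\\
\underline{Instance:} A graph $G$.\\
\underline{Question:} Is $\di{G}\leq k$?
\medskip

In~\cite{HHR}, subdivided edges are used to encode a colouring problem. We add one vertex, whose incident edges encode a universal quantifier.

We rely on two classical results.
First, it is $\Pi_2^{\mathrm P}$-complete to decide whether $\forall x_1\cdots\forall x_m\,\exists x_{m+1}\cdots\exists x_N\ \varphi$ is true, where $\varphi$ is a $3$-CNF formula~\cite{Sto,Wra}.
Second, the usual reduction from satisfiability to $3$-colouring~\cite{GJS} builds from $\varphi$, in polynomial time, a graph $H_\varphi$ with distinguished vertices $T,F,v_1,\dots,v_N$ and the following properties.
\begin{itemize}
    \item In every proper $3$-colouring of $H_\varphi$, the vertices $T$ and $F$ have distinct colours, and each $v_i$ has one of these two colours.
    \item An assignment satisfies $\varphi$ if and only if some proper $3$-colouring gives $v_i$ the colour of $T$ exactly when $x_i$ is true.
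\end{itemize}

\begin{theorem}\label{thm:complexity}
    For every $k\geq2$, {\sc $k$-Inversion-Diameter} is $\Pi_2^{\mathrm P}$-complete, even for $2$-degenerate bipartite graphs.
\end{theorem}

\begin{proof}
    The problem is in $\Pi_2^{\mathrm P}$ by Observation~\ref{obs:vectors}.
    Consider a quantified formula as above. By adding a variable, we may assume that the universal variable $x_m$ does not occur in $\varphi$.
    Let $H$ be obtained from $H_\varphi$ by adding a clique $Q$ of size $2^k-4$ and joining it to all of $H_\varphi$.
    To build $G$, subdivide every edge of $H$ once, attach a leaf to every vertex of $H$, and add a vertex $w$ adjacent to $T,v_1,\dots,v_m$.
    Then $G$ is bipartite, with $V(H)$ as one side. It is $2$-degenerate, since deleting the leaves and the subdivision vertices yields a forest.

    Suppose first that the formula is true, and let $\pi\colon E(G)\to\F$.
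    Let $\mathbf w\in\F^k$ be nonzero. As $k\geq2$, there are nonzero vectors $\mathbf t,\mathbf f\in\F^k$ with $\mathbf w\cdot\mathbf t=\pi(wT)\neq\mathbf w\cdot\mathbf f$.
    For $i\leq m$, make $x_i$ true if and only if $\pi(wv_i)=\pi(wT)$, and extend this to an assignment satisfying $\varphi$.
    Take a corresponding $3$-colouring of $H_\varphi$, using $\mathbf t$ as the colour of $T$, $\mathbf f$ as the colour of $F$, and another nonzero vector as the third colour.
    Give the remaining $2^k-4$ nonzero vectors to $Q$, and give $\mathbf w$ to $w$. The equations of the edges at $w$ now hold.
    Two distinct nonzero vectors over $\F$ are linearly independent, so the equations at each subdivision vertex and at each leaf can be solved.
    Hence $\pi$ has a realisation of dimension $k$, and $\di{G}\leq k$.

    Conversely, suppose that $\di{G}\leq k$, and consider an assignment of $x_1,\dots,x_m$. We may assume that $x_m$ is false.
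    Let $\pi$ be $1$ on the edges at the attached leaves, and let it take distinct values on the two edges at each subdivision vertex.
    Set $\pi(wT)=1$ and, for $i\leq m$, set $\pi(wv_i)=1$ if and only if $x_i$ is true.
    Let $(\vx_v)_{v\in V(G)}$ be a realisation of $\pi$ of dimension $k$.
    The leaves force the vectors on $V(H)$ to be nonzero, and the subdivision vertices force them to colour $H$ properly.
    Since $Q$ uses $2^k-4$ colours, we obtain a proper $3$-colouring of $H_\varphi$.
    We have $\vx_w\cdot\vx_{v_m}=0$ and $\vx_w\cdot\vx_T=1$, so $\vx_{v_m}=\vx_F$ and $\vx_w\cdot\vx_F=0$.
    Thus, for $i\leq m$, the vertex $v_i$ has the colour of $T$ exactly when $x_i$ is true.
    Hence the assignment extends to one that satisfies $\varphi$.
\end{proof}

\section{Conclusion and further work}\label{sec:conclusion}

We have shown that, in classes closed under topological minors, the counting bound~\eqref{eq:lower} gives the maximum inversion diameter up to a constant factor, and that its constant $1/2$ cannot be improved in general.
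Several finer questions remain.

\begin{problem}
    Find the constant $c$, if it exists, for which the maximum inversion diameter of a $K_t$-minor-free graph is $(c+o(1))\,t\sqrt{\ln t}$.
\end{problem}

The proof of Theorem~\ref{thm:minor} gives $\alpha\leq c\leq4\alpha$.

\begin{problem}
    Does every graph $G$ satisfy $\di{G}\leq\chi_o(G)-1$?
\end{problem}

Complete graphs would attain this bound.
By~\cite{BLLY}, the conjecture $\di{G}\leq\Delta(G)$ implies $\di{G}\leq\sqrt{2|E(G)|}$. Using this in place of Theorem~\ref{thm:edges} would replace the constant $\sqrt2$ by $1$ in Theorem~\ref{thm:oriented}.

\begin{problem}
    Is $m(\delta\geq k)=k/2+\bigO(1)$? Do all $k$-regular graphs of large enough girth have inversion diameter $(1/2+o(1))k$?
\end{problem}

The graphs of Section~\ref{sec:mindeg} have many short cycles, and the gluing step relies on a separator of size about $k/2$. The second question therefore seems to call for a different method.

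\end{document}
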